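\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\LP}{\mathbf{P}}
\newcommand{\LS}{\mathbf{S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\colim}{colim}
\newcommand{\appsection}[2]{\section*{Appendix #1: #2}%
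  \setcounter{theorem}{0}%
  \renewcommand{\thetheorem}{A#1.\arabic{theorem}}%
  \def\theHtheorem{A#1.\arabic{theorem}}}

\title{Higher Line Bundles on Projective Space\\ in Synthetic Algebraic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cherubini, Coquand, Ritter and W\"arn showed in synthetic algebraic geometry that the type of
  line bundles on $\bP^n$ is $K(R^\times,1)\times\Z$. We extend this to every degree. From the same
  three axioms, we show that the type of maps $\bP^n\to K(R^\times,k+1)$ is
  $K(R^\times,k+1)\times LK(\Z,k)$, where $L$ is \emph{Nisnevich} sheafification. We also show that
  $L$ cannot be omitted for any $k\geq 1$, and we deduce formulas for projective bundles and flag
  varieties. In classical terms, we obtain
  $H^i_{\mathrm{Zar}}(\bP^n_S,\Gm)=H^i_{\mathrm{Zar}}(S,\Gm)\oplus H^{i-1}_{\mathrm{Nis}}(S,\Z)$
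  for all $i$ and all quasi-compact quasi-separated schemes $S$.
\end{abstract}

\section*{A brief introduction to the synthetic cohomology of units}

Synthetic algebraic geometry \cite{CCH} is homotopy type theory with a distinguished commutative
ring $R$. For a finitely presented $R$-algebra $A$, one writes $\Spec A$ for the set of $R$-algebra
maps $A\to R$. There are three axioms.
\begin{description}
\item[Locality.] The ring $R$ is local.
\item[Duality.] Evaluation identifies $A$ with the algebra of all maps $\Spec A\to R$.
\item[Zariski-local choice.] A family of inhabited types over $\Spec A$ has sections on the members
  of some finite cover by standard open subsets.
\end{description}
These axioms describe the higher Zariski topos. Excluded middle and choice are not available.

Write $K_i$ for the Eilenberg--MacLane space $K(R^\times,i)$. A map $X\to K_1$ is a line bundle, a
map $X\to K_2$ is a gerbe, and in general $H^i(X,R^\times)$ is the set of components of
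$X\to K_i$. For $n\geq 1$, the main theorem of \cite{CCRW} is an equivalence
\begin{equation}\label{eq:source}
  K_1\times\Z\;\simeq\;(\bP^n\to K_1),
\end{equation}
which sends $(l,d)$ to $l\otimes\OO(d)$. Since the theory is interpreted over arbitrary rings, this
is a statement about projective space over a base that may be singular and non-reduced.

Over a field, the Zariski cohomology of $\Gm$ on $\bP^n$ vanishes above degree one. So one might
expect $\bP^n\to K_{k+1}$ to be $K_{k+1}\times K(\Z,k)$. The work of Bass and Murthy \cite{BM} and
of Weibel \cite{Weibel} indicates that a correction is needed. Weibel shows that
$\Pic(A[t,1/t])$ has a summand $H^1_{\mathrm{\acute et}}(A,\Z)$, complementary to the classes coming
from $A[t]$ and $A[1/t]$. This summand is non-zero for the local ring of a nodal cubic at its node.
By Mayer--Vietoris, it injects into $H^2_{\mathrm{Zar}}(\bP^1_A,\Gm)$.

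Some related formulas are known for other cohomology theories. In the \'etale topology, Gabber
\cite{Gabber} computed the torsion of $H^2(\bP^n_S,\Gm)$, and Shin \cite{Shin}, using an argument of
Mathur, proves that the whole group vanishes for strictly henselian $S$. Elmanto and Morrow
\cite{EM} prove a projective bundle formula for their motivic cohomology, whose weight zero part is
the cdh cohomology of $\Z$. We have not found a computation of the Zariski cohomology of $\Gm$ on
$\bP^n$ in all degrees over a general base, either classical or synthetic.

\section*{Content of this article}

Our main result, Theorem~\ref{main}, is an equivalence
\[
  K(R^\times,k+1)\times LK(\Z,k)\;\simeq\;\bigl(\bP^n\to K(R^\times,k+1)\bigr)
  \qquad\text{for all $n\geq 1$ and $k\geq 0$,}
\]
where $L$ is the modality of Nisnevich sheafification. The case $k=0$ is \eqref{eq:source}. The
proof uses only the three axioms, and $n$ and $k$ are internal natural numbers. Note that the right
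hand side involves no topology other than the Zariski topology. Theorem~\ref{nonzero} shows that
the formula without $L$ is refutable for each $k\geq 1$.

There are two parts to the argument. First, we show that a class of degree at least two on $\bP^1$
vanishes Nisnevich-locally. This is a geometric argument, given in Section~\ref{sec:line}.
Second, we show that the type of pointed maps $\bP^n\to K_{k+1}$ is a Nisnevich sheaf and does not
depend on $n$. This follows from a result of pure algebra, Proposition~\ref{invariance}, about the
sheaf of units on $\bP^n$ modulo the units of the base. For a normal base this sheaf can be computed
on the generic fibre, and an induction on Krull dimension reduces the general case to that one.
Section~\ref{sec:flags} treats projective bundles and flag varieties. The first two appendices
provide the constructive sheaf cohomology and commutative algebra that we need, and the third gives
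the classical reading of the theorem.

We take from \cite{CCRW} the equivalence \eqref{eq:source}, the constancy of maps $\bP^n\to R$, and
the description of the affine open subsets $D(H)\subseteq\bP^n$. Sheafification is treated as a
modality in the way Coquand and Moeneclaey \cite{CM} treat \'etale sheafification. The reduction to
normal rings by conductor squares is the method of \cite{BM,Weibel}. To make it constructive, we use
the dimension theory and the minimal pp-closure presented in \cite{LQ}.

\section{Nisnevich sheaves}

We use the following facts from \cite{CCH} without further mention. A non-zero vector over $R$ has
an invertible entry. Open propositions are $\neg\neg$-stable, and the negation of a closed
proposition is open. A monic polynomial not not splits into linear factors. An open subset of an
affine scheme is a finite union of standard open subsets. Also, finitely generated projective
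$R$-modules are free \cite[IX.2.2]{LQ}.

\begin{definition}
  An algebra $A'$ over a ring $A$ is \emph{basic \'etale} if $A'=C[1/g]$ for an $A$-algebra $C$ which
  is free of finite rank, and there is $e\in A'\otimes_AA'$ with $\mu(e)=1$ and
  $(a\otimes1)e=(1\otimes a)e$ for all $a\in A'$. Here $\mu$ is the multiplication map.
\end{definition}

Basic \'etale algebras are flat and finitely presented. They include the standard \'etale algebras,
and are stable under base change, finite products and inverting an element.

\begin{definition}
  A \emph{Nisnevich cover} is a type $V=\Spec A'$, with $A'$ basic \'etale over $R$, for which there
  exist $a_1,\dots,a_m:R$ such that
  \begin{equation}\label{eq:cover}
    \Bigl(\prod_{j}(a_j=0\vee a_j\neq0)\Bigr)\to\|V\|.
  \end{equation}
  A type $Y$ is a \emph{Nisnevich sheaf} if $Y\to Y^{\|V\|}$ is an equivalence for every Nisnevich
  cover $V$. We write $L$ for the corresponding nullification modality \cite{RSS}. A proposition
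  $P$ holds \emph{Nisnevich-locally} if $LP$ holds.
\end{definition}

Condition \eqref{eq:cover} says that $V$ has a point on each stratum of a finite stratification.
When proving that something holds Nisnevich-locally, we may assume that a given Nisnevich cover has
a point. Since covers are not not inhabited, $LP$ implies $\neg\neg P$.

The next lemma is a synthetic form of the reduction to elementary squares in \cite[\S3.1]{MV}. We
write $*$ for the join of types. For an ideal $J=(a_1,\dots,a_m)$, we write $D(J)$ for the open
subset where some $a_j$ is invertible.

\begin{lemma}\label{elementary}
  Let $Y$ be a type. Assume that $Y\to Y^{D(J)*\Spec A'}$ is an equivalence whenever
  $J\subseteq R$ is a finitely generated ideal and $A'$ is a basic \'etale $R$-algebra with
  $R/J\cong A'/JA'$. Then $Y$ is a Nisnevich sheaf.
\end{lemma}

\begin{proof}
  Let $L'$ be the nullification at these joins. It suffices to show that the proposition $L'\|V\|$
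  holds for each Nisnevich cover $V=\Spec A'$. We use induction on the number $m$ in
  \eqref{eq:cover}. The case $m=0$ is clear. If some $a_j$ is invertible, it can be removed from the
  list and the induction hypothesis applies.

  Put $J=(a_1,\dots,a_m)$. The proposition $\Spec(R/J)$ implies $\|V\|$. By Zariski-local choice,
  there are $f_1,\dots,f_p:R$ with $(f_1,\dots,f_p)+J=R$ and maps $\Spec(R/J)[1/f_i]\to V$. By
  locality, some $a_j$ or some $f_i$ is invertible. So we may assume that we have a map of
  $R$-algebras $s:A'\to R/J$.

  The element $\epsilon=(\mathrm{id}\otimes s)(e)$ of $A'/JA'$ satisfies $a\epsilon=s(a)\epsilon$ and
  $s(\epsilon)=1$. Hence $(A'/JA')[1/\epsilon]=R/J$. If $h\in A'$ lifts $\epsilon$, then
  $D(J)*\Spec A'[1/h]$ is one of our joins. Since the goal is an $L'$-modal proposition, we may
  assume an element of this join. Then some $a_j$ is invertible or $V$ has a point, and we are done
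  in both cases.
\end{proof}

\section{Higher line bundles on $\bP^1$}\label{sec:line}

\begin{lemma}\label{split}
  Let $B$ be an integral $R$-algebra and let $g_1,\dots,g_r\in B$ have an invertible sum.
  Nisnevich-locally, there are orthogonal idempotents $\epsilon_1,\dots,\epsilon_r$ with sum $1$ such
  that $g_j$ is invertible in $\epsilon_jB$.
\end{lemma}

\begin{proof}
  We may assume that the sum is $1$ and $r\geq1$. Choose a monic $f:R[t]$ with $f(g_1)=0$. Let $V$ be
  the set of factorisations $f=f_1f_2$ into monic polynomials such that
  $\Res(f_1,f_2)f_1(0)f_2(1)$ is invertible. A point of $V$ decomposes $B$ as
  $B/(f_1(g_1))\times B/(f_2(g_1))$. Here $g_1$ is invertible in the first factor and
  $1-g_1=g_2+\dots+g_r$ is invertible in the second. By induction on $r$, it is thus enough to show
  that $V$ is a Nisnevich cover.

  The factorisations with $\deg f_1=p$ form an affine scheme $\Spec C_p$. The universal splitting
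  algebra of $f$ is finite free over $R$. It is also the tensor product over $C_p$ of the splitting
  algebras of $f_1$ and $f_2$, so it has a $C_p$-basis containing $1$. Thus $C_p$ is a direct summand
  of a finite free $R$-module and is itself finite free. So $V=\Spec C[1/g]$ with
  $C=\prod_pC_p$ finite free.

  Two points $(f_1,f_2)$ and $(f_1',f_2')$ of $V$ with the same degrees are equal exactly when
  $\Res(f_1,f_2')$ is invertible, because this forces $f_1\mid f_1'$. So their equality $P$ is both
  open and closed. Then $P\vee\neg P$ is open and therefore true. By duality, the characteristic
  function of the diagonal of $V$ is the required element $e$.

  Finally, suppose that each coefficient of $f$ is zero or invertible. Then $f=f_1t^s$ with $f_1(0)$
  invertible, which is a point of $V$.
\end{proof}

For a binary form $F$, let $Z(F)$ and $D(F)$ be the subsets of $\bP^1$ given by $F=0$ and $F\neq0$.

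\begin{lemma}\label{finite}
  If $F$ is a non-zero binary form of degree $d\geq1$, then $Z(F)$ is the spectrum of an integral
  $R$-algebra.
\end{lemma}

\begin{proof}
  The monic polynomials $h_0=t$ and $h_{j+1}=1+h_0\cdots h_j$ are pairwise comaximal. Let $H_j$ be
  the homogenisation of $h_j$. We claim that $\Res(F,H_j)$ is invertible for some $j\leq d$. The
  claim is open, so we may assume that the $h_j$ split and that the values of $F$ at their roots are
  zero or invertible. If no resultant is invertible, then $F(t,1)$ has $d+1$ roots with invertible
  differences, contradicting $F\neq0$.

  So there is a form $H$ of positive degree with $\Res(F,H)$ invertible, and $Z(F)\subseteq D(H)$.
  By \cite[Section 3]{CCRW}, $D(H)$ is affine and its functions are the fractions $P/H^m$ of degree
  zero. Hence its closed subset $Z(F)$ is affine, and each function on $Z(F)$ is such a fraction.
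  This function is a root of the polynomial $\Res(F,TH^m-P)$ in $T$, whose leading coefficient
  $\Res(F,H)^m$ is invertible.
\end{proof}

Classically, the next result is an instance of proper base change for Zariski sheaves over a
henselian local ring.

\begin{proposition}\label{section}
  Every family of connected types $Y(x)$ over $\bP^1$ has a section Nisnevich-locally.
\end{proposition}

\begin{proof}
  Let $t$ be the coordinate on $\A^1\subseteq\bP^1$. By Zariski-local choice on the chart at
  infinity, $Y$ has a section $s_0$ on some $U_0=D(F_0)$ containing $\infty$, with $\deg F_0\geq1$.
  We may assume that $f_0=F_0(t,1)$ is monic, so $Z(F_0)=\Spec B$ for $B=R[t]/(f_0)$. There are also
  $g_1,\dots,g_r:R[t]$ with sum $1$ and sections $s_j$ on $U_j=D(g_j)\subseteq\A^1$.

  Apply Lemma~\ref{split} to $B$ and the $g_j$. Each $\epsilon_jB$ is finite free, and we discard the
  indices $j$ for which its rank is zero. The remaining $g_j$ are non-zero, and the remaining $U_j$
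  cover $Z(F_0)$. Together with $U_0$ they cover $\bP^1$, by $\neg\neg$-stability of open
  propositions.

  Since $Y(x)$ is connected, Zariski-local choice gives a cover of $U_0\cap U_j=D(f_0g_j)$ by finitely
  many $D(h)$, with $h:R[t]$, on each of which $s_0=s_j$. A power of the non-zero polynomial $f_0g_j$
  lies in the ideal generated by these $h$, so one of them is non-zero. Take one such $h$ for each
  $j$, and multiply them together with $f_0$. We obtain an open subset $U\subseteq\A^1$, contained in
  all the $U_j$, with identifications $s_0=s_j$ on $U$. Moreover $U=D(F)$ for a non-zero form $F$
  of positive degree.

  By Lemma~\ref{finite}, we can apply Lemma~\ref{split} to the algebra of functions on $Z(F)$ and a
  standard refinement of the cover $(U_j)_{j\geq0}$. So we may assume that $Z(F)$ is a disjoint union
  of closed subsets $Z_j\subseteq U_j$ of $\bP^1$. Let
  \[ U_j'=\{x:U_j\mid x\notin Z_l\text{ for all }l\neq j\}. \]
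  These open subsets cover $\bP^1$, and $U_j'\cap U_l'=U$ for $j\neq l$. The union of two subtypes is
  their pushout over the intersection. So we can extend $s_0$ from $U_0'$ by the $s_j$, one at a
  time, using each time only the identification $s_0=s_j$ on $U$.
\end{proof}

\begin{corollary}\label{localzero}
  For $i\geq2$, each element of $H^i(\bP^1,R^\times)$ is Nisnevich-locally zero.
\end{corollary}

\begin{proof}
  For $c:\bP^1\to K_i$, the types $c(x)=\ast$ are connected.
\end{proof}

\section{Relative units}

This section is constructive algebra over arbitrary commutative rings, and does not use the axioms.
Fix $n\geq1$. For a ring $A$, let $\LS_A$ and $\LP_A=\LP^n_A$ be its spectrum and its projective
space, each given by the distributive lattice of its quasi-compact open subsets \cite{CLS}. Let
$\pi:\LP_A\to\LS_A$ be the projection. A ring map $A\to B$ induces maps $q:\LP_B\to\LP_A$ and
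$q_0:\LS_B\to\LS_A$. We use the sheaf cohomology $H^i(U,W;\cF)$ of pairs of opens from Appendix~1,
and call $\cF$ \emph{$q$-acyclic} if $R^iq_*\cF=0$ for $i>0$.

For an open $U=\bigcup_jD(f_j)$ of $\LP_A$, let $\eta^{-1}U$ be the open of $\LS_A$ where some
coefficient of some $f_j$ is invertible. By the Gauss--Joyal lemma, $\eta^{-1}$ is a map of
lattices. It defines a section $\eta$ of $\pi$, which classically picks the generic point of each
fibre. It commutes with base change, and $\eta^{-1}U$ is the least $W$ with
$U\subseteq\pi^{-1}W$.

\begin{lemma}\label{pullback}
  For a sheaf $\cF$ on $\LS_B$, we have $H^i(U,\pi^{-1}\cF)=H^i(\eta^{-1}U,\cF)$. In particular,
  $H^i(\pi^{-1}W,\pi^{-1}\cF)=H^i(W,\cF)$. For any ring map $A\to B$, we have
  $R^iq_*\pi^{-1}\cF=\pi^{-1}R^iq_{0*}\cF$.
\end{lemma}

\begin{proof}
  The inverse image of a presheaf $\cF$ along $\pi$ is $U\mapsto\cF(\eta^{-1}U)$, so
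  $\pi^{-1}\cF=\eta_*\cF$. Any cover $(W_j)$ of $\eta^{-1}U$ is induced by the cover
  $(U\cap\pi^{-1}W_j)$ of $U$. Hence $\cF$ is $\eta$-acyclic, and Proposition~\ref{tools}(ii) gives
  the first formula. It follows that $H^i(q^{-1}U,\pi^{-1}\cF)=H^i(q_0^{-1}\eta^{-1}U,\cF)$. Now
  sheafify in $U$.
\end{proof}

A polynomial is \emph{primitive} if its coefficients generate the unit ideal. Primitive polynomials
are regular on every module of polynomials. So the maps $\pi^{-1}\OO^\times\to\OO^\times$ and
$\pi^{-1}\widetilde M\to\pi^*\widetilde M$, for an $A$-module $M$, are injective.

\begin{definition}
  The sheaf of \emph{relative units} on $\LP_A$ is $G_A=\OO^\times/\pi^{-1}\OO^\times$. For a finitely
  generated ideal $J$ of $A$, or of a ring mapping to $A$, put
  \[ T^i_J(A)=H^i(\LP_A,\pi^{-1}D(J);G_A). \]
  We omit $J$ if it is zero, and write $T^i_J(n,A)$ to indicate $n$.
\end{definition}

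By Lemma~\ref{pullback} and the section $[1:0:\dots:0]$, there is a split exact sequence
\begin{equation}\label{eq:reduced}
  0\to H^i(\LS_A,D(J);\OO^\times)\to H^i(\LP_A,\pi^{-1}D(J);\OO^\times)\to T^i_J(A)\to0 .
\end{equation}
By Proposition~\ref{tools}(iii), the cohomology of $G$ commutes with filtered colimits of rings.

\begin{lemma}\label{nil}
  Replacing $B$ by $B_{\mathrm{red}}$ changes neither the groups $T^i_J(B)$ nor, for $i>0$ and any
  $A\to B$, the sheaves $R^iq_*G_B$.
\end{lemma}

\begin{proof}
  By passing to a filtered colimit, it is enough to treat the quotient by an ideal $M$ with $M^2=0$.
  The lattices do not change, and we have an exact sequence
  \[ 0\to\pi^*\widetilde M/\pi^{-1}\widetilde M\to G_B\to G_{B/M}\to0 . \]
  By Lemma~\ref{pullback} and Proposition~\ref{tools}(iv), the sheaves $\pi^*\widetilde M$ and
  $\pi^{-1}\widetilde M$ are $q$-acyclic and have the same cohomology on every $\pi^{-1}W$.
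\end{proof}

\begin{lemma}\label{injective}
  If $B\subseteq B'$ is any ring extension, then $G_B\to q_*G_{B'}$ is injective.
\end{lemma}

\begin{proof}
  Work on an open $D(f)$ in a standard chart with coordinates $t=(t_1,\dots,t_n)$. After localising
  $B$ at a coefficient of $f$, we may assume that $f$ is primitive. Let $u=g/f^N$ be a unit of
  $B[t][1/f]$ which maps to zero. Then $u$ is a constant $b\in B'^\times$, so $g=bf^N$. Since $f^N$ is
  primitive over $B$, we get $b\in B$. The same argument for $1/u$ gives $b\in B^\times$.
\end{proof}

For an integral $B$-algebra $C$, write $\cG(C)$ for the direct image of $G_C$ on $\LP_B$. For an
integral extension $B\subseteq B'$, put $Q(B'/B)=\cG(B')/G_B$.

\begin{lemma}\label{milnor}
  \begin{enumerate}
  \item If $C$ is integral over $B$ and $I$ is an ideal of $C$, then $\cG(C)\to\cG(C/I)$ is
    surjective.
  \item Let $B\subseteq B'$ be integral and let $I\subseteq B$ be an ideal of $B'$. Then we have exact
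    sequences
    \begin{gather}
      0\to G_B\to\cG(B')\oplus\cG(B/I)\to\cG(B'/I)\to0,\label{eq:milnor}\\
      0\to\cG(B/I)\to\cG(B'/I)\to Q(B'/B)\to0.\label{eq:Q}
    \end{gather}
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemma~\ref{localglobal}, we have $R^1q_{0*}\OO^\times=0$ for $B\to C$. So Lemma~\ref{pullback}
  gives
  \[ \cG(C)=q_*\OO^\times/\pi^{-1}q_{0*}\OO^\times . \]
  By Lemma~\ref{localglobal} again, both $q_*\OO^\times$ and $q_{0*}\OO^\times$ turn the surjection
  $C\to C/I$ into a surjection of sheaves. This proves (i).

  The identity $B=B'\times_{B'/I}B/I$ is preserved by flat base change and by taking units. So the
  analogues of \eqref{eq:milnor} for $q_*\OO^\times$ and for $\pi^{-1}q_{0*}\OO^\times$ are exact, and
  \eqref{eq:milnor} is their quotient. It shows that $G_B\to\cG(B')$ and $\cG(B/I)\to\cG(B'/I)$ have
  the same kernel and cokernel, which gives \eqref{eq:Q}.
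\end{proof}

We call a ring \emph{normal} if the annihilator of each element is generated by an idempotent and
the ring is integrally closed in its total ring of fractions $\kappa$. Then $\kappa$ is reduced and
zero-dimensional. We write $\Z(\kappa)$ for the group of locally constant integer functions on
$\LS_\kappa$.

\begin{lemma}\label{normal}
  Let $B$ be normal, with total ring of fractions $\kappa$.
  \begin{enumerate}
  \item $H^i(U,G_B)=0$ if $i>0$ and $U$ lies in a standard chart. In particular, $G_B$ is
    $q$-acyclic for every $A\to B$.
  \item $T^i_J(B)=0$ for $i\neq1$, and $T^1_J(B)=\Z(\kappa/J\kappa)$. This identification is natural
    for flat maps of normal rings and for the standard inclusions $\LP^m\subseteq\LP^n$, $m\geq1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  First let $B=\kappa$. The lattice $\LS_\kappa$ is Boolean, so its sheaves have no higher cohomology
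  by Proposition~\ref{tools}(i). Let $\Gamma$ be the sheaf on $\LP_\kappa$ of invertible homogeneous
  fractions in $x_0,\dots,x_n$, of arbitrary degree, modulo $\pi^{-1}\OO^\times$. The degree gives an
  exact sequence
  \[ 0\to G_\kappa\to\Gamma\to\pi^{-1}\Z\to0 . \]
  We claim that $\Gamma(\LP_\kappa)=0$ and that $\Gamma(U)\oplus\Gamma(U')\to\Gamma(U\cap U')$ is always
  surjective.

  Suppose that $\kappa$ is a discrete field. The second claim is trivial if $U$ or $U'$ is empty. For
  a non-empty $U=\bigcup_jD(f_j)$, let $f_U$ be the gcd of the $f_j$. Then $\Gamma(U)$ is the group of
  fractions, modulo $\kappa^\times$, generated by the divisors of $f_U$. Both claims follow, because
  $f_{\LP_\kappa}=1$ and $f_{U\cap U'}=f_Uf_{U'}$, and a divisor of a product is a product of divisors.
  For given sections, these gcd computations involve finitely many zero tests. Over a reduced
  zero-dimensional ring each test is decided by splitting the ring into a product of two rings
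  \cite[IV.8]{LQ}, so the claims hold there too.

  Thus $\Gamma$ and $\pi^{-1}\Z$ have no higher cohomology on any $U$. So $H^i(U,G_\kappa)=0$ for
  $i\geq2$, and $H^1(U,G_\kappa)$ is the cokernel of the degree map on $\Gamma(U)$. This cokernel is
  zero if $U\subseteq D(x_j)$, since $x_j$ has degree one. It is $\Z(\kappa)$ if $U=\LP_\kappa$. As
  $J\kappa$ is generated by an idempotent, we have $T^i_J(\kappa)=T^i(\kappa/J\kappa)$. This proves the
  lemma for $\kappa$.

  In general, let $\rho:\LP_\kappa\to\LP_B$ be the canonical map. We have just seen that $G_\kappa$ is
  $\rho$-acyclic. By Proposition~\ref{tools}(ii), it remains to show that the injection
  $G_B\to\rho_*G_\kappa$ is surjective. We work on $D(f)$ in a standard chart, with $f$ primitive, as
  in Lemma~\ref{injective}. A section of $\rho_*G_\kappa$ is the class of a fraction $g/f^N$, where
  $gh=f^M$ for some $g,h\in\kappa[t]$. By Kronecker's theorem \cite[III.3]{LQ}, the products
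  $g_\alpha h_\beta$ of coefficients of $g$ and $h$ are integral over $B$, so they lie in $B$. They
  generate the unit ideal, because $f^M$ is primitive. The polynomials $h_\beta g$ and $g_\alpha h$ lie
  in $B[t]$ and have product $g_\alpha h_\beta f^M$. So, where $g_\alpha h_\beta$ is invertible,
  $h_\beta g/f^N$ is a unit which lifts our section.
\end{proof}

To pass from normal rings to all rings, we use Lemma~\ref{normalisation}. It embeds a reduced ring
$B$ of dimension $\leq d$ in a normal ring $\widetilde B$, which is a directed union of finite
extensions $B'$ of $B$. Each $B'$ has an ideal $I\subseteq B$ such that $B/I$ and $B'/I$ have
dimension $\leq d-1$.

\begin{proposition}\label{acyclic}
  If $B$ is integral over $A$, then $G_B$ is $q$-acyclic.
\end{proposition}

\begin{proof}
  The map $A\to B$ is a filtered colimit of finite maps between finitely generated rings, and such
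  rings have finite dimension. So it is enough to treat all integral maps $A\to B$ with
  $\dim B\leq d$, by induction on $d$. For $d=-1$ we have $B=0$. For $d\geq0$, we may assume that $B$
  is reduced by Lemma~\ref{nil}. Consider the exact sequence on $\LP_B$
  \[ 0\to G_B\to\cG(\widetilde B)\to Q(\widetilde B/B)\to0,
     \qquad Q(\widetilde B/B)=\colim_{B'}Q(B'/B). \]
  If $G_C$ is acyclic for the maps to both $\LP_B$ and $\LP_A$, then $\cG(C)$ is $q$-acyclic by
  Proposition~\ref{tools}(ii). This applies to $C=\widetilde B$ by Lemma~\ref{normal}, and to $B/I$
  and $B'/I$ by induction.

  By \eqref{eq:Q}, it follows that $Q(B'/B)$ is $q$-acyclic and that
  $q_*\cG(B'/I)\to q_*Q(B'/B)$ is surjective. Lemma~\ref{milnor}(i), applied over $A$, shows that
  $q_*\cG(B')\to q_*\cG(B'/I)$ is surjective too. Passing to the colimit, $Q(\widetilde B/B)$ is
  $q$-acyclic and $q_*\cG(\widetilde B)\to q_*Q(\widetilde B/B)$ is surjective. The long exact sequence
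  of direct images gives $R^iq_*G_B=0$ for $i>0$.
\end{proof}

So the cohomology of $\cG(C)$ on $\LP_B$ is that of $G_C$ on $\LP_C$. In particular,
\eqref{eq:milnor} gives a natural long exact sequence
\begin{equation}\label{eq:MV}
  \cdots\to T^i(B)\to T^i(B')\oplus T^i(B/I)\to T^i(B'/I)\xrightarrow{\ \partial\ }T^{i+1}(B)\to\cdots
\end{equation}

\begin{proposition}\label{invariance}
  Let $A\to A'$ be a ring map and $J\subseteq A$ a finitely generated ideal. Assume that
  \begin{enumerate}
  \item $A'$ is basic \'etale over $A$ and $A/J\cong A'/JA'$, or
  \item $A'=A[t_1,\dots,t_p][1/g]$ with $g$ primitive, and $J=0$.
  \end{enumerate}
  Then $T^i_J(n,A)\to T^i_J(m,A')$ is bijective for all $i$ and all $1\leq m\leq n$.
\end{proposition}

\begin{proof}
  The hypotheses are witnessed by finitely many elements and equations, so they descend to a finitely
  generated subring of $A$. By passing to a filtered colimit, it is enough to show that
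  \[ \varphi_B:T^*_J(n,B)\to T^*_J(m,B\otimes_AA') \]
  is bijective for every $A$-algebra $B$ of finite dimension.

  Suppose first that $B$ is normal, of any dimension. By Lemma~\ref{basechange}, $B\otimes_AA'$ is
  normal. Let $\kappa$ and $\kappa'$ be the two total rings of fractions. The same lemma shows that
  $\kappa/J\kappa$ and $\kappa'/J\kappa'$ have the same idempotents. So $\varphi_B$ is bijective by
  Lemma~\ref{normal}(ii).

  Now use induction on a bound $d$ for $\dim B$. We may assume that $d\geq0$ and, by
  Lemma~\ref{nil}, that $B$ is reduced. For an integral extension $B\subseteq B'$, let
  $T^*_J(n,B'/B)$ be the cohomology of the pair $(\LP_B,\pi^{-1}D(J))$ with coefficients in
  $Q(B'/B)$. Since $A'$ is flat, tensoring with $A'$ preserves integral extensions and their common
  ideals. So we have a map
  \[ \varphi_{B'/B}:T^*_J(n,B'/B)\to T^*_J\bigl(m,(B'\otimes_AA')/(B\otimes_AA')\bigr). \]
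  Let $B'$ and $I$ be as in Lemma~\ref{normalisation}. By \eqref{eq:Q} and
  Proposition~\ref{acyclic}, the maps $\varphi_{B/I}$, $\varphi_{B'/I}$ and $\varphi_{B'/B}$ form a map of
  long exact sequences. The first two are bijective by induction, hence so is the third. Passing to
  the colimit, $\varphi_{\widetilde B/B}$ is bijective.

  In the same way, $\varphi_B$, $\varphi_{\widetilde B}$ and $\varphi_{\widetilde B/B}$ form a map of long
  exact sequences. Since $\widetilde B$ is normal, the five lemma shows that $\varphi_B$ is bijective.
\end{proof}

\section{Higher line bundles on $\bP^n$}

We return to the synthetic setting. For a pointed type $X$, let $E_k(X)$ be the type of pointed maps
$X\to K_{k+1}$. Then $\Omega E_{k+1}(X)=E_k(X)$, and addition in $K_{k+1}$ gives
\begin{equation}\label{eq:pointed}
  K_{k+1}\times E_k(X)\simeq(X\to K_{k+1}).
\end{equation}
Assume that all maps $X\to R^\times$ are constant. Then $E_0(X)$ is the set $\Pic X$, the type
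$E_k(X)$ is $k$-truncated, and $\pi_jE_k(X)=H^{k+1-j}(X,R^\times)$ for $j\leq k$. By uniqueness of
Eilenberg--MacLane spaces \cite{BDR}, the $(k-1)$-connected cover of $E_k(X)$ is a canonical map
\[ \iota:K(\Pic X,k)\to E_k(X). \]
This applies to $\bP^n$, pointed at $[1:0:\dots:0]$.

\begin{proposition}\label{sheaf}
  Let $n\geq1$ and $k\geq0$, and put $E_k=E_k(\bP^n)$.
  \begin{enumerate}
  \item The restriction $E_k\to E_k(\bP^m)$ is an equivalence for $1\leq m\leq n$.
  \item For any non-zero $g:R[t_1,\dots,t_p]$, the map $E_k\to E_k^{D(g)}$ is an equivalence.
  \item $E_k$ is a Nisnevich sheaf.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $B$ be a finitely presented $R$-algebra and $J\subseteq B$ a finitely generated ideal. Let
  $\Phi_k(n,B,J)$ be the fibre of $E_k^{\Spec B}\to E_k^{D(J)}$ over the base point. By
  \eqref{eq:pointed}, Proposition~\ref{comparison} and \eqref{eq:reduced}, we have naturally
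  \begin{equation}\label{eq:bridge}
    \pi_0\Phi_k(n,B,J)=T^{k+1}_J(n,B).
  \end{equation}
  The type $\Phi_k$ is $k$-truncated and equal to $\Omega\Phi_{k+1}$. So Proposition~\ref{invariance}
  and Whitehead's theorem for truncated types show that
  \[ \Phi_k(n,R,J)\to\Phi_k(m,A',J) \]
  is an equivalence for all $k$, whenever $R\to A'$ and $J$ satisfy the hypotheses of that
  proposition. Taking $J=0$ gives (i) and (ii).

  For (iii), let $J$ and $V=\Spec A'$ be as in Lemma~\ref{elementary}, and take $m=n$. The fibre over
  the base point of
  \[ E_{k+1}\to E_{k+1}^{D(J)*V}=E_{k+1}^{D(J)}\times_{E_{k+1}^{D(J)\times V}}E_{k+1}^{V} \]
  is the fibre of $\Phi_{k+1}(n,R,J)\to\Phi_{k+1}(n,A',J)$, so it is contractible. Taking loop spaces,
  $E_k\to E_k^{D(J)*V}$ is an equivalence. We conclude by Lemma~\ref{elementary}.
\end{proof}

\begin{lemma}\label{criterion}
  Let $X$ be a pointed type on which all maps to $R^\times$ are constant. Assume that $E_k(X)$ is a
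  Nisnevich sheaf, and that each element of $H^i(X,R^\times)$ for $i\geq2$ is Nisnevich-locally zero.
  Then $\iota$ extends uniquely to $LK(\Pic X,k)$, and the extension is an equivalence
  $LK(\Pic X,k)\simeq E_k(X)$.
\end{lemma}

\begin{proof}
  It is enough to show that $\iota$ is $L$-connected. Its fibres are the types $y=\ast$ for
  $y:Y$, where $Y=\|E_k(X)\|_{k-1}$. We show by descending induction on $j\leq k$ that $L(y=\ast)$ is
  contractible for all $y:\Omega^jY$. For $j=k$, the type $\Omega^jY$ is contractible.

  For $j<k$, we have $\pi_0\Omega^jY=H^{k+1-j}(X,R^\times)$ with $k+1-j\geq2$. The goal is an $L$-modal
  proposition, so we may assume $y=\ast$. We must then show that $L\Omega^{j+1}Y$ is contractible.
  This holds because the inclusion of the base point of $\Omega^{j+1}Y$ is $L$-connected, by the
  induction hypothesis.
\end{proof}

\begin{theorem}\label{main}
  For all $n\geq1$ and $k\geq0$, the map
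  \begin{align*}
    K(R^\times,k+1)\times LK(\Z,k)&\to\bigl(\bP^n\to K(R^\times,k+1)\bigr)\\
    (a,z)&\mapsto\bigl(x\mapsto a+\iota(z)(x)\bigr)
  \end{align*}
  is an equivalence.
\end{theorem}

\begin{proof}
  We have $\Pic(\bP^n)=\Z$ by \eqref{eq:source}, and $E_k(\bP^n)$ is a Nisnevich sheaf by
  Proposition~\ref{sheaf}(iii). Classes of degree $i\geq2$ on $\bP^n$ are Nisnevich-locally zero by
  Proposition~\ref{sheaf}(i) and Corollary~\ref{localzero}. Apply Lemma~\ref{criterion} and
  \eqref{eq:pointed}.
\end{proof}

From now on we write $N_k=LK(\Z,k)$. Note that $N_0=\Z$, since $\Z=E_0(\bP^1)$ is a sheaf.

\begin{corollary}
  For $n\geq1$ and $i\geq1$, we have $H^i(\bP^n,R^\times)=\|N_{i-1}\|_0$. If $i\geq2$, each element of
  this group is not not zero.
\end{corollary}

\section{Application of the nodal cubic}

Although no element of $H^i(\bP^n,R^\times)$ is different from zero for $i\geq2$, these groups are not
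trivial.

\begin{theorem}\label{nonzero}
  For all $n\geq1$ and $k\geq1$, it is false that $H^{k+1}(\bP^n,R^\times)=0$. In particular, there is
  no equivalence between $\bP^n\to K_{k+1}$ and the connected type $K_{k+1}\times K(\Z,k)$.
\end{theorem}

\begin{proof}
  For a ring $B$, let $\nu(B)=\{f\in B[t]\mid f(0)=f(1)\}$. This is the finitely presented
  $B$-algebra $B[x,y]/(y^2-xy-x^3)$, where $x=t^2-t$ and $y=tx$. Let $g\in\nu(B)$ be such that $g(0)$
  is invertible. The integral extension $\nu(B)[1/g]\subseteq B[t][1/g]$ has the common ideal
  $xB[t][1/g]$, with quotients $B\subseteq B\times B$. So \eqref{eq:MV} gives an exact sequence
  \[ T^i(B[t][1/g])\oplus T^i(B)\to T^i(B)\oplus T^i(B)\xrightarrow{\ \partial\ }T^{i+1}(\nu(B)[1/g]). \]
  By Proposition~\ref{invariance}(ii), the image of the first map is the diagonal. Therefore
  \[ \sigma:T^i(B)\to T^{i+1}(\nu(B)[1/g]),\qquad\sigma(c)=\partial(c,0), \]
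  is injective. It is natural in $(B,g)$.

  Put $B_0=R$ and $B_{j+1}=\nu(B_j)$. Let $o_j:\Spec B_j$ be the point where all variables are zero.
  Let $\theta_0\in T^1(R)=\Z$ be the class of $\OO(1)$, and put
  $\theta_{j+1}=\sigma(\theta_j)\in T^{j+2}(B_{j+1})$, using $g=1$.

  We claim that $\theta_j$ is non-zero in $T^{j+1}(B_j[1/g])$ whenever $o_j\in D(g)$. This is clear for
  $j=0$. For $g\in B_{j+1}$ with $o_{j+1}\in D(g)$, put $B=B_j[1/g(0)]$. The image of $\theta_j$ in
  $T^{j+1}(B)$ is non-zero by induction. Its image under $\sigma$ is then non-zero, and it is the image
  of $\theta_{j+1}$ along $B_{j+1}[1/g]\to\nu(B)[1/g]$. This proves the claim.

  By \eqref{eq:bridge}, $\theta_k$ is the class of a map $\Spec B_k\to E_k(\bP^n)$. Suppose that
  $H^{k+1}(\bP^n,R^\times)=0$, so that $E_k(\bP^n)$ is connected. By Zariski-local choice, this map is
  then null on some $D(g)$ containing $o_k$. This contradicts the claim.
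\end{proof}

\section{Projective bundles and flag varieties}\label{sec:flags}

For a finite free module $M$, let $\bP(M)$ be the set of lines in $M$.

\begin{theorem}\label{bundle}
  Let $Y$ be any type, and let $M(y)$ be a family of $R$-modules over $Y$, each merely free of finite
  rank at least two. For all $k\geq0$, there is an equivalence
  \[ (Y\to K_{k+1})\times(Y\to N_k)\;\simeq\;\Bigl(\Bigl(\sum_{y:Y}\bP(M(y))\Bigr)\to K_{k+1}\Bigr), \]
  which restricts to the pullback map on the first factor.
\end{theorem}

\begin{proof}
  It is enough to construct an equivalence $K_{k+1}\times N_k\simeq(\bP(M)\to K_{k+1})$ without
  choosing a basis of $M$, or even a point of $\bP(M)$. The type $X=\bP(M\oplus R)$ is pointed by the
  line $0\oplus R$, and the dual of the tautological bundle identifies $\Pic X$ with $\Z$. The
  hypotheses of Lemma~\ref{criterion} are propositions, so they hold for $X$. We obtain a canonical
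  equivalence $K_{k+1}\times N_k\simeq(X\to K_{k+1})$. Compose it with the restriction to $\bP(M)$. To
  see that this restriction is an equivalence, we may choose a basis and use
  Proposition~\ref{sheaf}(i).
\end{proof}

\begin{corollary}
  Let $X$ be the set of flags of direct summands of $R^d$ of ranks $0<d_1<\dots<d_r<d$. Then $\Pic X$
  is free of rank $r$, and for all $k\geq0$ we have
  \[ K_{k+1}\times LK(\Pic X,k)\;\simeq\;(X\to K_{k+1}). \]
\end{corollary}

\begin{proof}
  The types $P$ for which $N_k\to N_k^P$ is an equivalence are closed under pushouts. By
  Proposition~\ref{sheaf}(ii), they include all intersections of standard charts of $\bP^m$, and hence
  $\bP^m$ itself. So passing to a projective bundle does not change the type of maps to $N_k$.

  Let $F$ be the set of complete flags. It is a tower of $d-1$ projective bundles over the point, and
  a tower of $d-1-r$ projective bundles over $X$, all of positive relative dimension. Hence
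  $N_k\simeq(F\to N_k)\simeq(X\to N_k)$, and Theorem~\ref{bundle} gives
  \[ K_{k+1}\times N_k^{d-1}\;\simeq\;(F\to K_{k+1})\;\simeq\;(X\to K_{k+1})\times N_k^{d-1-r}. \]
  Point $F$ and $X$ at the standard flags. The first equivalence shows that
  $E_k(F)\simeq N_k^{d-1}$ is a sheaf, that maps $F\to R^\times$ are constant, and that classes of
  degree at least two on $F$ are Nisnevich-locally zero. The second shows that pullback from $X$ to
  $F$ has a retraction. So $X$ inherits these three properties, and Lemma~\ref{criterion} applies.

  For $k=0$, both equivalences are given by tensoring with powers of line bundles. Thus
  $\Pic X\oplus\Z^{d-1-r}\cong\Z^{d-1}$ as groups, and $\Pic X$ is free of rank $r$.
\end{proof}

\appsection{1}{Sheaf cohomology on distributive lattices}

We need sheaf cohomology without injective resolutions or prime ideals. The use of Yoneda Ext for
such purposes in homotopy type theory goes back to \cite{CF}. Comparing cohomology theories by
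killing one class at a time is the method of \cite{BCW}.

A \emph{space} $X$ is a distributive lattice, whose elements we call opens. A map of spaces is a
lattice map in the opposite direction. Abelian sheaves for the finite covers form an abelian
category. Let $\Z_U$ be the sheaf with $\mathrm{Hom}(\Z_U,\cF)=\cF(U)$. For $W\subseteq U$, put
\[ H^i(U,W;\cF)=\Ext^i(\Z_U/\Z_W,\cF),\qquad H^i(U,\cF)=H^i(U,\emptyset;\cF), \]
using Yoneda Ext \cite[Chapter XII]{ML}. These groups may lie in a higher universe, which does no
harm. The long exact sequences of Ext give the sequence for a short exact sequence of sheaves, the
sequence of a pair, and the Mayer--Vietoris sequence. Inverse images are exact and take $\Z_U$ to
$\Z_{f^{-1}U}$, which gives pullback maps. As usual, $H^1$ classifies torsors.

A class of positive degree is \emph{effaceable}: it is killed by the monomorphism $\cF\to\mathcal E$
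with which a representing extension begins. So it is the boundary of a class of $\mathcal E/\cF$. By
induction on the degree, it vanishes on the members of a finite cover.

A \emph{theory} on $X$ is a sequence of presheaves $h^i$, $i\geq0$, which vanish on $\emptyset$, with
natural Mayer--Vietoris sequences
\[ 0\to h^0(U\cup V)\to h^0(U)\oplus h^0(V)\to h^0(U\cap V)\xrightarrow{\ \partial\ }h^1(U\cup V)\to\cdots \]
It is \emph{local in degree $i$} if each class of degree $i$ vanishes on a finite cover, and
\emph{local} if this holds for all $i>0$.

\begin{lemma}\label{theories}
  Let $\varphi:h\to h'$ be a map of theories, bijective in degree zero. Assume that $h$ is local and
  that $h'$ is local in the degrees $0<p<i$. Then $\varphi$ is bijective in degrees less than $i$ and
  injective in degree $i$.
\end{lemma}

\begin{proof}
  Assume that $\varphi$ is bijective in degree $p-1$, and let $c$ be a class of degree $p$ with
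  $\varphi c=0$. If $c$ vanishes on $U$ and $V$, then $c=\partial b$ on $U\cup V$, and
  $\partial\varphi b=0$. So $\varphi b$, and hence $b$, is a difference of classes on $U$ and $V$. Thus
  $c$ vanishes on $U\cup V$. Since $h$ is local, $c=0$.

  Now let $c'$ be a class of $h'^p$ which has preimages on $U$ and on $V$. They agree on $U\cap V$ by
  injectivity, so they come from a class $c$ on $U\cup V$. There, $c'-\varphi c$ is a boundary, so it
  lies in the image of $\varphi$. If $h'$ is local in degree $p$, this shows that $\varphi$ is
  surjective in degree $p$.
\end{proof}

For $f:Y\to X$, let $R^if_*\cF$ be the sheafification of $U\mapsto H^i(f^{-1}U,\cF)$. We call $\cF$
\emph{$f$-acyclic} if these sheaves vanish for $i>0$.

\begin{proposition}\label{tools}
  \begin{enumerate}
  \item If $\cF(U)\oplus\cF(V)\to\cF(U\cap V)$ is surjective for all $U,V$, then $H^i(U,\cF)=0$ for all
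    $U$ and all $i>0$.
  \item If $\cF$ is $f$-acyclic, then $H^i(U,W;f_*\cF)=H^i(f^{-1}U,f^{-1}W;\cF)$.
  \item Suppose that the lattice $X$ is a filtered colimit of lattices $X_\lambda$, and that
    $\cF(U)=\colim\cF_\lambda(U_\lambda)$ for a compatible system of sheaves. Then
    $H^i(U,W;\cF)=\colim H^i(U_\lambda,W_\lambda;\cF_\lambda)$.
  \item For an $A$-module $M$, we have $H^i(\LS_A,\widetilde M)=0$ for $i>0$. For every open $W$ of
    $\LS_A$, we have $H^i(\pi^{-1}W,\pi^*\widetilde M)=H^i(W,\widetilde M)$ for all $i$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For (i), apply Lemma~\ref{theories} to the map from the theory given by $\cF$ in degree zero to
  $H^*(-,\cF)$. In (ii) and (iii) with $W=\emptyset$, the canonical map is a map of local theories on
  $X$ which is bijective in degree zero. The case of pairs follows from the five lemma.

  For (iv), we follow Kempf \cite{Kempf} and use induction on $i$, for all $A$ and $M$. A class
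  $c\in H^i(\LS_A,\widetilde M)$ vanishes on a finite cover by opens $D(a_j)$. By the induction
  hypothesis and Lemma~\ref{theories}, the maps
  $H^i(\LS_A,\widetilde{M[1/a_j]})\to H^i(D(a_j),\widetilde M)$ are injective. So $c$ is killed by the
  injection $M\to\bigoplus_jM[1/a_j]$, and is the boundary of a class of degree $i-1$ of the cokernel.
  This boundary is zero, by exactness of global sections for $i=1$ and by induction for $i>1$.

  By (ii), it follows that the \v Cech resolution for the standard cover computes the cohomology of
  $\pi^*\widetilde M$ on $\LP_A$. The usual splitting of this complex by monomials gives $M$ in degree
  zero and nothing else. The same holds over each $A[1/a]$, and (ii) applied to $\pi$ finishes the
  proof.
\end{proof}

Now assume the axioms. Let $B$ be a finitely presented $R$-algebra, and let $X$ be the type
$\Spec B$ or $\Spec B\times\bP^n$. By \cite{CCH}, applied on the standard charts, the lattice of open
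subsets of $X$ is $\LS_B$ or $\LP^n_B$ respectively, and $\OO^\times(U)=(U\to R^\times)$.

\begin{proposition}\label{comparison}
  For open subsets $W\subseteq U\subseteq X$, the group $H^i(U,W;\OO^\times)$ is naturally isomorphic to
  the set of components of the fibre of $K_i^U\to K_i^W$.
\end{proposition}

\begin{proof}
  For $x:X$, the stalk $\cF_x=\colim_{U\ni x}\cF(U)$ is exact in $\cF$. Let $h^i(U,W;\cF)$ be the set of
  components of the fibre of
  \[ \prod_{x:U}K(\cF_x,i)\to\prod_{x:W}K(\cF_x,i). \]
  This is a $\delta$-functor of $\cF$. It has sequences for pairs, and it has Mayer--Vietoris sequences
  because unions are pushouts.

  Taking germs gives $\varphi:H^0\to h^0$. By effaceability, it extends uniquely to a map of
  $\delta$-functors, with $\varphi(\delta c)=\delta\varphi(c)$. The result does not depend on the
  effacing monomorphism, since any two map to their pushout. By uniqueness, $\varphi$ commutes with
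  restrictions and pullbacks.

  It also commutes with the Mayer--Vietoris boundaries $\partial$, up to a sign depending only on the
  degree. Indeed, $\partial$ commutes with $\delta$ up to sign on both sides, so by effaceability it is
  enough to consider a section $s\in\cF(U\cap V)$. Embed $\cF$ in a sheaf $\mathcal E$ in which $s$
  extends to a section $s'$ on $U$, by pushing out along $\Z_{U\cap V}\to\Z_U$. Glue $s'$ on $U$ and $0$
  on $V$ to a section $s''$ of $\mathcal E/\cF$. On both sides, $\partial s$ is $\delta s''$ up to a fixed
  sign. The same argument applies to the boundary of a pair. Signs do not affect
  Lemma~\ref{theories} or the five lemma.

  Compose $\varphi$ with the evaluation maps $\OO^\times_x\to R^\times$. We get a map from
  $H^*(-,\OO^\times)$ to the theory $U\mapsto H^*(U,R^\times)$, which is bijective in degree zero. The
  second theory is local by Zariski-local choice. We conclude by Lemma~\ref{theories} and, for pairs,
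  by the five lemma.
\end{proof}

\appsection{2}{Integral extensions and normal rings}

The first lemma is a Zariski-local form of a known property of integral algebras over local rings
\cite{EG}, \cite[IX.6]{LQ}.

\begin{lemma}\label{localglobal}
  Let $B$ be integral over $A$. Every invertible $B$-module becomes free, and every unit of a quotient
  $B/I$ lifts to a unit, after localising at the members of a finite comaximal family in $A$.
\end{lemma}

\begin{proof}
  Let $f$ be a polynomial in several variables over $B$ whose values generate the unit ideal. We show
  that $f$ takes an invertible value Zariski-locally on $A$. This implies both claims. For a module
  with generators $m_j$, whose dual has generators $\lambda_l$, take
  $f=(\sum_lY_l\lambda_l)(\sum_jX_jm_j)$. For $u\in B$ with $uv+w=1$ and $w\in I$, take $f=u+wX$.

  Write $1=g_1+\dots+g_r$, where each $g_j$ is a multiple of a value of $f$. Let $a_1,\dots,a_p$ be the
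  coefficients of monic equations over $A$ for the $g_j$. For each partition $\tau$ of the $a_i$ into
  two sets, let $c$ be the product of the first set and $\mathfrak a$ the ideal generated by the
  second. Put $A_\tau=(A/\mathfrak a)[1/c]$.

  Over $A_\tau$, each equation has the form $t^s\psi(t)$ with $\psi(0)$ invertible. So
  $B\otimes_AA_\tau$ is a finite product of rings in which each $g_j$ is invertible or nilpotent. In each
  factor some $g_j$ is invertible, so $f$ takes an invertible value over $B\otimes_AA_\tau$. Lifting the
  point, we get a value of $f$ in $B[1/c]$ which is invertible modulo $\mathfrak a$. By integrality and
  the determinant trick, this value divides an element of $1+\mathfrak aA[1/c]$. Hence it is invertible
  in $B[1/s_\tau]$, where $s_\tau=c(c^N+a)$ for some $N$ and some $a\in\mathfrak a$.

  Modulo all the $s_\tau$, all the rings $A_\tau$ become zero. A ring $C$ with $C/(a)=C[1/a]=0$ is zero,
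  so the $s_\tau$ are comaximal.
\end{proof}

We use the constructive Krull dimension of \cite[Chapter XIII]{LQ}. Dimension $\leq-1$ means that the
ring is zero. If $B$ is reduced of dimension $\leq d$, with $d\geq0$, and $a\in B$ has annihilator
$a^\perp$, then $\dim B/(aB+a^\perp)\leq d-1$. Bounds on the dimension pass to quotients, and pass in
both directions along integral extensions. A common bound for $B/I_1$ and $B/I_2$ is a bound for
$B/I_1I_2$. Polynomial rings over $\Z$ in finitely many variables have finite dimension.

\begin{lemma}\label{normalisation}
  Let $B$ be reduced of dimension $\leq d$, with $d\geq0$. There is an integral extension
  $B\subseteq\widetilde B$ with $\widetilde B$ normal, such that each finitely generated subalgebra $B'$
  has an ideal $I\subseteq B$ with $\dim B/I\leq d-1$ and $\dim B'/I\leq d-1$.
\end{lemma}

\begin{proof}
  Call a finite extension \emph{small} if it has such an ideal. The two bounds on the dimension are
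  equivalent. A finite subextension of a small extension is small. If $B\subseteq B_1$ and
  $B_1\subseteq B_2$ are small, with ideals $I_1$ and $I_2$, then $B\subseteq B_2$ is small with ideal
  $I_1I_2$.

  For $a\in B$, the extension $B\subseteq B/a^\perp\times B/a^{\perp\perp}$ is reduced. It is small, with
  ideal $a^\perp+a^{\perp\perp}\supseteq aB+a^\perp$. By \cite[XIII.7]{LQ}, the finite iterates of this
  construction have a directed union $B_{\min}$ in which every annihilator is generated by an
  idempotent. Let $\widetilde B$ be the integral closure of $B_{\min}$ in its total ring of fractions. It
  is normal.

  Finitely many elements $u_1,\dots,u_p$ of $\widetilde B$ have a common regular denominator $b$. We can
  choose a finite iterate $B_1$ which contains $b$, the $bu_j$, and the coefficients of integral
  equations for the $u_j$. Then $B_2=B_1[u_1,\dots,u_p]$ satisfies $b^NB_2\subseteq B_1$ for some $N$.
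  Since $b^N$ is regular, $B_1\subseteq B_2$ is small with ideal $b^NB_2$. So $B\subseteq B_2$ is small.
\end{proof}

For standard \'etale algebras, the trace argument below is the one used in \cite{CL}.

\begin{lemma}\label{basechange}
  Let $B$ be normal, with total ring of fractions $\kappa$.
  \begin{enumerate}
  \item If $B'$ is basic \'etale over $B$, it is normal with total ring of fractions
    $\kappa\otimes_BB'$.
  \item If $g\in B[t_1,\dots,t_p]$ is primitive, then $B[t_1,\dots,t_p][1/g]$ is normal, and its total
    ring of fractions has the same idempotents as $\kappa$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  An integrally closed subring of a reduced zero-dimensional ring $\kappa'$ contains all idempotents. So
  it is normal with total ring of fractions $\kappa'$, provided that $\kappa'$ is one of its
  localisations.

  (i) Write $B'=C[1/g]$, and put $C_\kappa=\kappa\otimes_BC$ and $\kappa'=C_\kappa[1/g]$. The ring
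  $\kappa'$ is zero-dimensional, and it contains $B'$ by flatness. Clearing denominators in $e$, we find
  $\Delta=\sum_jx_j\otimes y_j\in C\otimes_BC$ with $\mu(\Delta)=g^N$ and
  $(c\otimes1)\Delta=(1\otimes c)\Delta$ for all $c\in C$.

  For $b\in C_\kappa$, multiplication by $(b\otimes1)\Delta$ on $C_\kappa\otimes_\kappa C_\kappa$ is the map
  $z\mapsto(1\otimes b\mu(z))\Delta$. Computing its trace over the second factor in two ways gives
  \[ g^Nb=\sum_j\Tr_{C_\kappa/\kappa}(bx_j)\,y_j . \]
  If $b$ is nilpotent, the traces are nilpotent and hence zero. So $\kappa'$ is reduced. If $b$ is
  integral over $B$, the traces are integral over $B$ and hence lie in $B$, so $g^Nb\in C$. Since
  integral closure commutes with localisation, $B'$ is integrally closed in $\kappa'$.

  (ii) The ring $B[t]$ is integrally closed in $\kappa[t]$, and $\kappa[t]$ is normal by the existence of
  gcds. So $B[t]$ is normal, and so is its localisation at the regular element $g$. The idempotents of
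  their common total ring of fractions lie in $B[t]$, and therefore in $B$.
\end{proof}

\appsection{3}{The classical statement}

In this appendix we reason classically.

\begin{corollary}
  For every quasi-compact quasi-separated scheme $S$, all $n\geq1$ and all $i\geq0$, there is a natural
  isomorphism
  \[ H^i_{\mathrm{Zar}}(\bP^n_S,\Gm)\;\cong\;H^i_{\mathrm{Zar}}(S,\Gm)\oplus H^{i-1}_{\mathrm{Nis}}(S,\Z). \]
\end{corollary}

\begin{proof}
  Interpret Theorem~\ref{main} in the higher topos of Zariski sheaves on finitely presented rings
  \cite{CCH,Shulman}. We first identify $L$. Zariski-locally on the base, a cover in our sense is an
  \'etale map which has local sections on the strata defined by the $a_j$. So it is a Nisnevich cover in
  the usual sense.

  Conversely, take a usual Nisnevich cover of a noetherian affine scheme. Above each point it has a
  standard \'etale neighbourhood of a point with the same residue field. By noetherian induction,
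  finitely many of these have sections over the strata of a finite stratification. The sections extend
  to nilpotent thickenings of the strata, by \'etaleness. The disjoint union of these neighbourhoods is
  thus a cover in our sense, where the $a_j$ are the elements which define the strata. So $L$ is
  Nisnevich sheafification.

  Taking sections over $S$ and homotopy groups in Theorem~\ref{main} gives the formula for $S$ of finite
  type over $\Z$. The general case follows by noetherian approximation, since all three groups commute
  with cofiltered limits of such schemes along affine maps.
\end{proof}

\end{document}
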